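\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\GG}{\mathsf G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\ve}{\mathbf e}
\newcommand{\ee}{\mathrm e}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title[A Duffin--Schaeffer theorem for Dirichlet non-improvability]{A Duffin--Schaeffer theorem for Dirichlet non-improvable numbers and matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
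Let $\Psi:\N\to[1,\infty]$ be an arbitrary function. We prove that the partial quotients and convergents of $x$ satisfy $a_ka_{k+1}>\Psi(q_k)$ infinitely often for almost no or almost all $x$, according as
\[
\sum_q\frac{\varphi(q)}{q^2}\,\frac{\log 2\Psi(q)}{\Psi(q)}
\]
converges or diverges. This is the first case of a zero--one law, free of monotonicity and regularity assumptions, for improvements to Dirichlet's theorem for any number of linear forms in any number of variables. It contains the law of Kleinbock--Wadleigh, the unweighted law of Str\"ombergsson--Yu, and Erd\H os' theorem on denominators of convergents, which it extends to all dimensions. We also count, for almost every matrix, the best approximations whose denominators lie in an arbitrary set of integers.
\end{abstract}

\maketitle

\section{Introduction}

Fix $m,n\ge1$ and put $d=m+n$. Write $|\cdot|$ for the supremum norm and $\langle\cdot\rangle$ for the distance to the nearest integer vector. The metric theory of Diophantine approximation starts from the following statement.

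\begin{thm}[Dirichlet, 1842]\label{Dir}
For every real $m\times n$ matrix $A$ and every $t>1$ there is $\bq\in\Z^n$ with
\begin{equation}\label{dir}
\langle A\bq\rangle^m\le 1/t\quad\text{and}\quad 0<|\bq|^n<t.
\end{equation}
\end{thm}

One may try to improve this theorem for arbitrarily large $t$ (the \emph{asymptotic} problem) or for all large $t$ (the \emph{uniform} problem). For $m=n=1$ the asymptotic problem leads to the set
\[
\mathcal K^*(\Psi):=\Big\{x\in[0,1):\Big|x-\frac pq\Big|<\frac1{q^2\Psi(q)}\ \text{for infinitely many reduced }\frac pq\Big\}.
\]
Khintchine found its Lebesgue measure for monotonic $\Psi$. A general $\Psi$ can single out the primes, or any other set of denominators, and the question becomes arithmetic. The answer was conjectured by Duffin--Schaeffer \cite{DS41}, proved by Erd\H os \cite{Er70} and Vaaler \cite{Va78} when $\Psi$ is bounded away from zero, and established in full in \cite{KoMa20}.

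\begin{thm}[Koukoulopoulos--Maynard, 2020]\label{KM}
For every $\Psi:\N\to(0,\infty]$, the set $\mathcal K^*(\Psi)$ has measure zero or one according as $\sum_q\varphi(q)/(q^2\Psi(q))$ converges or diverges.
\end{thm}

Monotonicity has also been removed from the asymptotic theory in higher dimensions, see \cite{Ga65,BV10}.

The uniform theory is much younger. For non-increasing $\psi$ with $t\psi(t)<1$, let $D(\psi)$ be the set of $A$ for which \eqref{dir} remains soluble for all large $t$ when `$\le1/t$' is replaced by `$<\psi(t)$'. For $m=n=1$, Kleinbock--Wadleigh \cite{KW18} showed that the complement of $D(\psi)$ is governed by the sets
\[
G(\Psi):=\big\{x\in[0,1):a_k(x)a_{k+1}(x)>\Psi(q_k(x))\ \text{for infinitely many }k\big\},
\]
where $a_k$ and $q_k$ are the partial quotients and the denominators of the convergents. They proved a zero--one law when $t\psi(t)$ is non-decreasing and asked for its analogue for matrices. The Hausdorff measure of $G(\Psi)$ was then studied by Hussain--Kleinbock--Wadleigh--Wang \cite{HKWW18}. For non-decreasing $\Psi$, Bakhtawar--Bos--Hussain \cite{BBH20} proved that $G(\Psi)$ keeps its Hausdorff dimension when the corresponding well-approximable numbers are removed from it.

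The question for matrices was answered by Kleinbock--Str\"ombergsson--Yu \cite{KSY22} under an additional hypothesis, which Str\"ombergsson--Yu \cite{SY26} recently removed. Both papers allow weights; we quote the basic unweighted form. Put
\[
\kappa=\frac{d^2+d-4}2,\qquad\lambda=\frac{d(d-1)}2 .
\]

\begin{thm}[\cite{KSY22,SY26}]\label{SY}
Let $\psi$ be continuous and decreasing, and let $F(t)=1-t\psi(t)$ be positive and decreasing. Then the complement of $D(\psi)$ is null or conull according as $\sum_k k^{-1}F(k)^\kappa\log^\lambda(1/F(k))$ converges or diverges.
\end{thm}

This is the uniform counterpart of Khintchine's theorem. In this article we prove the counterpart of the Duffin--Schaeffer conjecture. For an integer $q\ge2$ let
\[
\rho_A(q):=\min\{\langle A\bq\rangle:\bq\in\Z^n,\ 0<|\bq|<q\},
\]
so that $q^n\rho_A(q)^m\le1$ by Theorem \ref{Dir}. Call $q$ a \emph{best denominator} of $A$ if $\rho_A(q+1)<\rho_A(q)$. These are the places where a better approximation first becomes available, and so where Dirichlet's theorem is closest to failing. Define
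\[
G_{m,n}(\Psi):=\Big\{A\in[0,1)^{mn}:q^n\rho_A(q)^m>1-\frac1{\Psi(q)}\ \text{for infinitely many best denominators }q\Big\}
\]
and
\[
\omega(q):=\prod_{p\mid q}(1-p^{1-d}).
\]

\begin{thm}\label{main}
Let $m,n\ge1$ and let $\Psi:\N\to[1,\infty]$ be any function. Then the Lebesgue measure of $G_{m,n}(\Psi)$ is zero or one according as
\begin{equation}\label{series}
\sum_q\frac{\omega(q)}q\,\frac{(\log2\Psi(q))^\lambda}{\Psi(q)^\kappa}
\end{equation}
converges or diverges. Terms with $\Psi(q)=\infty$ are read as zero.
\end{thm}

If $\psi$ is non-increasing, then $A\notin D(\psi)$ precisely when $\rho_A(q)^m\ge\psi(q^n)$ for infinitely many best denominators. Hence the choice $\Psi(q)=1/F(q^n)$ gives Theorem \ref{SY}; the series is insensitive to constant factors, so strictness of the inequality plays no role. Functions $\Psi$ arising from a non-increasing $\psi$ are very special, since $1/\Psi$ can then drop by only $O(1/q)$ between $q$ and $q+1$. They cannot detect any arithmetic property of $q$. At the other extreme, take $\Psi=1$ on a set $\cS\subset\N$ and $\Psi=\infty$ elsewhere. Theorem \ref{main} then says that almost every $A$ has infinitely many best denominators in $\cS$ if and only if
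\[
\sigma(\cS):=\sum_{q\in\cS}\frac{\omega(q)}q
\]
is infinite. For $m=n=1$ this is the theorem of Erd\H os \cite{Er70}.

For $m=n=1$ we have $q_k\langle q_{k-1}x\rangle=(1+\theta_k)^{-1}$ with $\frac14\le a_ka_{k+1}\theta_k\le1$, see \cite{KW18}. Therefore $G_{1,1}(5\Psi)\subset G(\Psi)\subset G_{1,1}(\Psi)$. Together with Theorem \ref{KM}, this compares Dirichlet non-improvable and well-approximable numbers for every function.

\begin{cor}\label{one}
Let $\Psi:\N\to[1,\infty]$ be any function and $C>0$. Then $G(\Psi)$ has measure zero or one according as $\sum_q\varphi(q)\log(2\Psi(q))/(q^2\Psi(q))$ converges or diverges. The set $G(\Psi)\setminus\mathcal K^*(C\Psi)$ has measure one if this series diverges and $\sum_q\varphi(q)/(q^2\Psi(q))$ converges. Otherwise it has measure zero.
\end{cor}

For example, almost every $x$ has infinitely many prime $q_k$ with
\[
a_ka_{k+1}>\log\log q_k\,(\log\log\log q_k)^2,
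\]
but only finitely many for which $a_{k+1}$ alone is this large. The method also gives a counting theorem.

\begin{thm}\label{count}
There is a constant $C_{m,n}>0$ such that for every $\cS\subset\N$, every $\varepsilon>0$ and almost every $A$,
\[
\#\{q\in\cS:q\le N,\ q\text{ is a best denominator of }A\}=C_{m,n}\,\sigma_N+O\big(\sigma_N^{1/2+\varepsilon}+1\big),
\]
where $\sigma_N=\sigma(\cS\cap[1,N])$. In particular, almost every $A$ has asymptotically $C_{m,n}\log\log N$ prime best denominators up to $N$.
\end{thm}

The case $\cS=\N$ is a L\'evy--Khintchine theorem of the kind proved by Cheung--Chevallier \cite{CC24}. Residue classes were treated for vectors by Shapira--Weiss \cite{SW22}, and prime denominators of convergents by Bykovskii \cite{By05}.

Theorem \ref{SY} is proved through mixing on the space of lattices. Mixing does not apply to a condition such as $q\in\cS$, which is not a function of the lattice. The main new ingredient here is Theorem \ref{local}, which shows that correlations still decay at a rate that is uniform over all sets $\cS$. To prove it, we split the indicator function of $\cS$ into major and minor arcs. The major arcs live on congruence covers, where mixing is available. The minor arcs are reduced to a bilinear form and estimated by Parseval's identity.

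Section 2 collects the tools. The convergence and divergence cases of Theorem \ref{main} occupy Sections 3 and 4. Section 5 contains the proof of Theorem \ref{count} and a remark on Hausdorff measure.

\medskip
\noindent\textbf{Notation:} The letters $c$ and $C$ denote small and large positive constants which may change from line to line. They depend only on $m$ and $n$, as do the constants implied by $\ll$, $\asymp$ and $O(\cdot)$ in the proofs. Functions of $A$ are $\Z^{mn}$-periodic, and their integrals, $L^p$-norms and covariances refer to $[0,1)^{mn}$. We put $\ee(t)=e^{2\pi it}$ and write $\ve_1,\dots,\ve_d$ for the standard basis of $\R^d$.

\section{Preliminaries and auxiliary results}

\subsection{Best denominators}
Let $X_q(A)$ be $1$ if $q$ is a best denominator of $A$, and $0$ otherwise. Part (iii) below is the classical overlap estimate, compare \cite{DS41,Ga65}.

\begin{lem}\label{best}
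{\rm(i)} $\sum_{Q\le q<2Q}X_q\ll1$. \ {\rm(ii)} $\int X_q\ll\omega(q)/q$. \ {\rm(iii)} $\int X_qX_r\ll1/(qr)$ for $q\ne r$.
\end{lem}

\begin{proof}
A best denominator $q$ comes with a primitive vector $(\bp,\bq)\in\Z^d$ such that $|\bq|=q$ and $|A\bq+\bp|<\rho_A(q)\le q^{-n/m}$.

(i) Sort these vectors by the orthant containing $A\bq+\bp$ and the cube of side $Q/2$ containing $\bq$. If the vectors for $q<r$ fell in the same class, their difference would contradict the definition of $\rho_A(q)$.

(ii) The point $A\bq$ is uniformly distributed modulo $\Z^m$, and there are $O(q^{n-1})$ choices of $\bq$. This suffices for $d\ge3$, where $\omega\asymp1$. For $d=2$ use that $\bp$ is coprime to $q$.

(iii) It is enough to show that each pair $\bq,\bq'$ contributes $O((qr)^{-n})$. If they are not parallel, then $A\bq$ and $A\bq'$ are independent modulo $\Z^m$. Otherwise we may write $\bq=s\bq_0$ and $\bq'=s'\bq_0$ with $s,s'\in\N$. Then $-A\bq_0$ lies within $\delta=q^{-n/m}/s$ of $\bp/s$ and within $\delta'=r^{-n/m}/s'$ of $\bp'/s'$. The vector $s'\bp-s\bp'$ is non-zero by primitivity and divisible by $g=\gcd(s,s')$. It therefore takes $O((ss'\max(\delta,\delta')/g)^m)$ values, each arising from $g^m$ pairs modulo $\Z^m$. Each pair contributes $O(\min(\delta,\delta')^m)$, so the total is $O((ss'\delta\delta')^m)=O((qr)^{-n})$.
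\end{proof}

Since $\sum_{q<2Q}\omega(q)^{-3}\ll Q$, H\"older's inequality gives $\#\cS/Q\ll\sigma(\cS)^{3/4}$ for $\cS\subset[Q,2Q)$. Thus, if $\cS\subset[Q,2Q)$ and $\cS'\subset[Q',2Q')$ are disjoint, and $0\le Z\le\sum_{q\in\cS}X_q$ and $0\le Z'\le\sum_{q\in\cS'}X_q$, then
\begin{equation}\label{crude}
|\Cov(Z,Z')|\ll\big(\sigma(\cS)\sigma(\cS')\big)^{3/4}.
\end{equation}

\subsection{The space of lattices}
Let $\GG=\SL_d(\R)$ and $\Gamma=\SL_d(\Z)$, and let $\Gamma(N)$ be the principal congruence subgroup of level $N$. Put
\[
a_Q=\begin{pmatrix}Q^{n/m}I_m&0\\0&Q^{-1}I_n\end{pmatrix},\qquad
u_\xi=\begin{pmatrix}I_m&\xi\\0&I_n\end{pmatrix},\qquad
u^-_\eta=\begin{pmatrix}I_m&0\\\eta&I_n\end{pmatrix}.
\]
Then $a_Qu_\xi a_Q^{-1}=u_{Q^{d/m}\xi}$. We call the first $m$ coordinates of a vector in $\R^d$ its \emph{top} and the last $n$ its \emph{bottom}. The symbol $\vol$ denotes the invariant probability measure on $\GG/\Gamma(N)$, and also the Haar measure $dh$ on $\GG$ for which $\Gamma$ has covolume one.

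If the lower right $n\times n$ block $J$ of $h\in\GG$ has positive determinant, we write
\begin{equation}\label{coord}
h=u_\xi\begin{pmatrix}(\det J)^{-1/m}M&0\\J\eta&J\end{pmatrix},\qquad M\in\SL_m(\R),
\end{equation}
and let $z=(J\eta\ \ J)$ be the bottom $n$ rows of $h$. By Siegel's formula \cite{Si45},
\[
dh=c_0\,d\xi\,dM\,dz,\qquad c_0=\prod_{i=m+1}^d\zeta(i)^{-1},
\]
where $\SL_m(\Z)$ has covolume one for $dM$.

For $K\ge2$, let $\cC(K)$ be the class of smooth functions on $\GG$ that are supported in
\[
\{h:|h|\le K,\ \det J\ge1/K,\ \tfrac12\le h_{dd}\le3\}
\]
and whose derivatives of order at most $\ell$ are bounded by $K$. Here $\ell$ is a large fixed integer. Any coset $h\Gamma$ meets this set in $O(K^C)$ points, because the quotient of two such points is an integer matrix of norm $O(K^C)$.

Let $\GG_1=\{h\in\GG:h_{dd}=1\}$. Define a measure $dh_1$ on $\GG_1$ by $\zeta(d)\,dh=dh_1\,dy/y$ for $h=a_y^{-1}h_1$, and put $I(\phi)=\int\phi\,dh_1$. Fix a smooth function $\varpi$ supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$. We say that a function $\phi$ on $\GG_1$ belongs to $\cC_1(K)$ if
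\begin{equation}\label{ext}
\Phi(h):=\varpi(h_{dd})\,\phi(a_{h_{dd}}h)
\end{equation}
belongs to $\cC(K)$. Our basic counting functions are
\[
Z_q^\phi(A)=\sum_{\gamma\in\Gamma,\ \gamma_{dd}=q}\phi(a_qu_A\gamma),\qquad Z^\phi_\cS=\sum_{q\in\cS}Z_q^\phi .
\]
If $\cS\subset[Q,2Q)$ has indicator function $\beta$, then
\begin{equation}\label{Zbeta}
Z^\phi_\cS(A)=Z[\beta](A):=\sum_{\gamma\in\Gamma}\beta(\gamma_{dd})\,\Phi(a_Qu_A\gamma).
\end{equation}

We shall use two known results.

\begin{pro}[Effective mixing]\label{mix}
Let $N\ge1$, and let $F,F'$ be functions on $\GG/\Gamma(N)$ whose derivatives of order at most $\ell$ are bounded by $1$. Then, uniformly in $N$, $g\in\GG$ and $Q\ge1$,
\begin{align}
\int F(gx)F'(x)\,d\!\vol(x)&=\vol(F)\vol(F')+O(|g|^{-c}),\label{mix1}\\
\int F(a_Qu_A\Gamma(N))\,dA&=\vol(F)+O(N^CQ^{-c}).\label{mix2}
\end{align}
\end{pro}

Estimate \eqref{mix1} is the decay of matrix coefficients \cite[\S2.4]{KM96}. The spectral gap is uniform in $N$ by Selberg's theorem \cite{Se65} for $d=2$ and by property (T) for $d\ge3$. Estimate \eqref{mix2} follows by the thickening argument of \cite[\S2.4]{KM96}. Indeed, smoothing the cube and thickening it by $\delta$ in the non-expanding directions costs $O(\delta)$, and produces a density on $\GG/\Gamma(N)$ whose derivatives are $O((N/\delta)^C)$.

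\begin{thm}[{\cite[Theorem 1.3]{KSY22}}]\label{KSY}
Let $\mathcal D_r\subset\GG/\Gamma$ be the set of lattices with no non-zero vector of norm less than $1-r$. Then $\vol(\mathcal D_r)\asymp r^{\kappa+1}\log^\lambda(1/r)$ as $r\to0$.
\end{thm}

The next lemma places a lattice with a marked vector in the chart \eqref{coord}.

\begin{lem}\label{basis}
Let $\Lambda$ be a unimodular lattice with no non-zero vector of norm less than $\delta\le1$. Let $v\in\Lambda$ be primitive with $|v|=v_d=1$. Then $\Lambda=h\Z^d$ for some $h\in\GG_1$ with $h\ve_d=v$, $|h|\ll\delta^{-C}$ and $\det J\gg\delta^C$.
\end{lem}

\begin{proof}
By reduction theory, $v$ is the last column of a basis matrix of norm $O(\delta^{-C})$. Clear the rest of that column by subtracting multiples of the last row, and expand the determinant along the bottom $n$ rows. This shows that some bottom $n\times n$ minor containing the last column is $\gg\delta^C$ in absolute value. Now permute the first $d-1$ columns and adjust their signs.
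\end{proof}

\subsection{Equidistribution with arithmetic weights}
An integer matrix with $d$ columns and fewer than $d$ rows is \emph{primitive} if its maximal minors are coprime. Below, $\sum^*$ denotes a sum over primitive $n\times d$ matrices $B$ or over primitive row vectors $b$. When $B$ or $\gamma$ is present, $b$ is its last row.

\begin{lem}\label{prim}
Let $F$ be a function on $n\times d$ matrices, supported in $|z|\le K$, whose supremum and Lipschitz constant are at most $K$. If $|\alpha|\le1$, then
\[
\frac1{Q^{nd}}\sideset{}{^*}\sum_B\alpha(b)F\Big(\frac BQ\Big)=\frac{c_0\zeta(d)}{Q^d}\sideset{}{^*}\sum_b\alpha(b)\int F\Big(z_1,\dots,z_{n-1},\frac bQ\Big)dz_1\cdots dz_{n-1}+O(K^CQ^{-c}).
\]
For $\alpha=1$ both sides equal $c_0\int F+O(K^CQ^{-c})$.
\end{lem}

\begin{proof}
We may assume $K\le Q$. We sum over the rows one at a time, from the top. Suppose the $k$ lower rows form a primitive matrix. Adjoin a row $v$, and let $\Delta(v)$ be the greatest common divisor of the resulting maximal minors. The condition $l\mid\Delta(v)$ defines a sublattice $L_l\supset l\Z^d$ of index $l^{d-k}$. Put $E=Q^{1/3}$ and replace the condition $\Delta(v)=1$ by the weight $\sum_{l\mid\Delta(v),\,l\le E}\mu(l)$. The sum over $v$ then becomes $Q^d/\zeta(d-k)$ times the corresponding integral, with an admissible error.

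It remains to justify the replacement. Matrices with a vanishing maximal minor form a proportion $O(1/Q)$ and have weight at most $E$. For the others, the two weights agree unless $\Delta(v)>E$, and they always differ by at most $Q^{o(1)}$. If $\Delta(v)=l>E$, then some $\ve_i$ has order at least $E^{1/d}$ modulo $L_l$. Fix the coordinates of $v$ other than $v_i$. Then $l$ divides a non-zero minor avoiding column $i$, so it takes $Q^{o(1)}$ values. Each value confines $v_i$ to one residue class to a modulus at least $E^{1/d}$. So such $v$ form a proportion $Q^{o(1)}E^{-1/d}$, which is admissible.
\end{proof}

The next proposition allows an arbitrary weight on two denominators at once. For a single denominator, equidistribution results of this kind appear in \cite{EMSS16,EHL23}. The device of averaging along a unipotent and then applying mixing is familiar from \cite{Ve10}.

\begin{pro}\label{weights}
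Let $\Phi\in\cC(K)$, let $w\in\Z^d$ be a column vector with $|w|\le K$, and let $\alpha:\Z^2\to\mathbb C$ satisfy $|\alpha|\le1$. Let $W$ be the density of the image of $\zeta(d)\Phi(h)\,dh$ under the map sending $h$ to its last row. Then
\[
\int\sum_{\gamma\in\Gamma}\alpha(b_d,bw)\,\Phi(a_Qu_A\gamma)\,dA=\frac1{Q^d}\sideset{}{^*}\sum_b\alpha(b_d,bw)\,W(b/Q)+O(K^CQ^{-c}).
\]
\end{pro}

\begin{proof}
In the coordinates \eqref{coord}, put
\[
F(z,M)=\sum_{\gamma'\in\SL_m(\Z)}\int\Phi(\xi,\gamma'M,z)\,d\xi,\qquad\bar F(z)=\iint\Phi(\xi,M,z)\,d\xi\,dM .
\]
The elements of $\Gamma$ with given bottom rows $B$ form a coset of $\SL_m(\Z)\ltimes\Z^{mn}$ and determine a point $M_B\in\SL_m(\Z)\backslash\SL_m(\R)$. Unfolding shows that the left side equals
\[
Q^{-nd}\sideset{}{^*}\sum_B\alpha(b_d,bw)F(B/Q,M_B).
\]
By Lemma \ref{prim}, it suffices to show that this sum is $O(K^CQ^{-c})$ when $F$ is replaced by $F-\bar F$. Call the resulting sum $S$. It vanishes for $m=1$, so let $m\ge2$.

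Choose a non-zero row $\mathbf f\in\Z^m$ orthogonal to the top of $w$, and a non-zero column $\mathbf c\in\Z^m$ with $\mathbf f\mathbf c=0$, both of norm at most $K$. Put $U=I_m+\mathbf c\mathbf f$. Right multiplication by $\mathrm{diag}(U,I_n)$, and by $u^-_{\mathbf j\mathbf f}$ with $\mathbf j\in\Z^n$, preserves primitivity, $J$, $b_d$ and $bw$. These maps act by
\[
(\eta,M)\mapsto(\eta U,MU)\qquad\text{and}\qquad(\eta,M)\mapsto(\eta+\mathbf j\mathbf f,M),
\]
and they commute. Define
\[
F_k(J,\eta,M)=\sum_{\mathbf j\in\Z^n}(F-\bar F)(J,\eta U^k+\mathbf j\mathbf f,MU^k).
\]
Note that $\eta U^k-\eta\in\R^n\mathbf f$. Hence there is a smooth $\chi(J,\eta)\ge0$, with support and derivatives bounded by $K^C$, such that $\sum_{\mathbf j}\chi(J,\eta+\mathbf j\mathbf f)=1$ on the support of every $F_k$. Since $U^k$ permutes the orbits of $\Z^n$, for every $L\ge1$ we have
\[
S=Q^{-nd}\sideset{}{^*}\sum_B\alpha\,\chi\,\frac1L\sum_{k=1}^LF_k,\qquad\text{and so}\qquad
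|S|^2\ll K^CQ^{-nd}\sideset{}{^*}\sum_B\chi\,\Big|\frac1L\sum_{k=1}^LF_k\Big|^2,
\]
where the functions are evaluated at $(B/Q,M_B)$.

The weight $\alpha$ has now disappeared. On expanding the square, the summand becomes a function of $z$ alone plus a function obtained from a member of $\cC((KL)^C)$ in the way that $F$ was obtained from $\Phi$. Apply Lemma \ref{prim} to the first, and \eqref{mix2} with $N=1$ to the second. This gives
\[
|S|^2\ll K^C\iint\chi\,\Big|\frac1L\sum_{k=1}^LF_k\Big|^2dM\,dz+(KL)^CQ^{-c}.
\]
For fixed $z$, each $F_k$ is the translate by $U^k$ of a mean-zero function of $M$ whose derivatives are $O(K^C)$. By \eqref{mix1} for $\SL_m$, the first term is $O(K^CL^{-c})$. Take $L$ to be a small power of $Q$.
\end{proof}

Now let $\alpha$ depend only on $b_d=q$, and sum over the other coordinates of $b$ by M\"obius inversion. This produces the factor $\omega(q)$ and gives the following.

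\begin{cor}\label{mean}
If $\phi\in\cC_1(K)$ and $\cS\subset[Q,2Q)$, then $\int Z^\phi_\cS=I(\phi)\,\sigma(\cS)+O(K^CQ^{-c})$.
\end{cor}

\section{Proof of Theorem \ref{main}: the convergence case}

Suppose that \eqref{series} converges. Replacing $\Psi(q)$ by $\min\{\Psi(q),\log^3q\}$ for $q\ge3$ enlarges the set and preserves convergence. So we may assume that $\Psi(q)\le\log^3q$.

Let $E_q$ be the set of $A$ for which $q$ is a best denominator and $q^n\rho_A(q)^m>1-1/\Psi(q)$. Fix a large $j_0$. By Lemma \ref{best}(ii), the sets $E_q$ with $\Psi(q)<2^{j_0}$ have finite total measure.

Suppose next that $2^j\le\Psi(q)<2^{j+1}$ with $j\ge j_0$, and put $\epsilon=2^{-j}$. If $A\in E_q$, then every non-zero vector of $\Lambda=a_qu_A\Z^d$ has bottom of norm at least $1$ or top of norm at least $1-\epsilon$. Thus $\Lambda\in\mathcal D_\epsilon$. Moreover, $\Lambda$ contains a primitive vector of norm $1$ with a bottom coordinate equal to $1$. After permuting the columns of $A$, we may suppose that this is the last coordinate.

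By Lemma \ref{basis}, $\Lambda=h\Z^d$ with $h$ in a fixed compact subset of $\GG_1\cap\{\det J>0\}$. Let $\phi$ be the product of a fixed smooth majorant of this compact set and a smooth majorant of $\mathcal D_\epsilon$ supported in $\mathcal D_{2\epsilon}$. Then $\phi\in\cC_1(2^{Cj})$ and $Z_q^\phi(A)\ge1$. Thickening by $a_y^{-1}$ for $1\le y\le1+\epsilon$ and applying Theorem \ref{KSY}, we get
\[
I(\phi)\ll\epsilon^{-1}\vol(\mathcal D_{C\epsilon})\ll2^{-\kappa j}j^\lambda .
\]
Only $O(\log k)$ values of $j$ occur for $q\in[2^k,2^{k+1})$. So by Corollary \ref{mean}, the total measure of these $E_q$ is at most a constant times the corresponding part of \eqref{series}, plus $O(k^C2^{-ck})$. The Borel--Cantelli lemma shows that $G_{m,n}(\Psi)$ is null.

\section{Proof of Theorem \ref{main}: the divergence case}

We shall construct a counting function whose variance is bounded by a multiple of its mean. Distant scales are treated in Section \ref{far}, and nearby scales in Sections \ref{targets} and \ref{near}.

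\subsection{Decay of correlations for arbitrary sets of denominators}\label{far}
Given $Q$ and $H$, put
\[
P_HZ(A)=\int_{[0,1]^{mn}}Z(A+HQ^{-d/m}\xi)\,d\xi .
\]

\begin{thm}\label{local}
There is $c_1\in(0,\frac12)$ such that for all $\phi\in\cC_1(K)$, all $\cS\subset[Q,2Q)$ and all $1\le H\le Q^{c_1}$,
\[
\Big\|P_HZ_\cS^\phi-\int Z_\cS^\phi\Big\|_2\ll K^CH^{-c}.
\]
\end{thm}

\begin{proof}
Since $|Z^\phi_\cS|\ll K^C$, we may assume that $H$ is large and $K\le H$. It is enough to approximate $P_HZ^\phi_\cS$ by some constant. We use the notation of \eqref{ext} and \eqref{Zbeta}, and write $\|\beta\|^2=Q^{-1}\sum_{q\in\Z}|\beta(q)|^2$.

Let $R\le H$ be a small power of $H$, chosen at the end. Let $\mathfrak M\subset\R/\Z$ be the set of points within $R/Q$ of a fraction with denominator at most $R$. With $\hat\beta(\theta)=\sum_q\beta(q)\ee(-q\theta)$, put
\[
\beta^\sharp(q)=\int_{\mathfrak M}\hat\beta(\theta)\ee(q\theta)\,d\theta,\qquad\beta^\flat=\beta-\beta^\sharp .
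\]
Then $\int_{\mathfrak M}|\hat\beta|\ll R^3$, $|\beta^\flat|\ll R^3$ and $\|\beta^\flat\|\ll1$.

\medskip
\noindent\textbf{Step I. The major arcs.}
Let $\theta=a/N+\vartheta/Q$ with $N\le R$ and $|\vartheta|\le R$. Then $Z[\ee(\theta\,\cdot)](A)=F(a_Qu_A\Gamma(N))$, where
\[
F(h\Gamma(N))=\sum_{\gamma\in\Gamma}\ee(a\gamma_{dd}/N)\,\ee\big(\vartheta(h\gamma)_{dd}\big)\,\Phi(h\gamma)
\]
is a well-defined function on $\GG/\Gamma(N)$ with derivatives $O((KR)^C)$. By \eqref{mix1}, the function
\[
x\mapsto\Big|\int_{[0,1]^{mn}}F(u_{H\xi}x)\,d\xi-\vol(F)\Big|^2
\]
has mean $O((KR)^CH^{-c})$. Apply \eqref{mix2} to it, and integrate over $\theta$ using Minkowski's inequality. For a suitable constant $z_0$ we obtain
\begin{equation}\label{major}
\|P_HZ[\beta^\sharp]-z_0\|_2^2\ll(KR)^CH^{-c}+H^CQ^{-c}.
\end{equation}

\medskip
\noindent\textbf{Step II. The minor arcs as a bilinear form.}
Let $\mathsf t(\xi)=\prod_{i,k}\max\{0,1-|\xi_{ik}|\}$. Expand $\|P_HZ[\beta^\flat]\|_2^2$ as a sum over pairs $\gamma,\gamma\delta\in\Gamma$, and group the terms by the primitive vector $w=\delta\ve_d$. Since $(\gamma\delta)_{dd}=bw$, this gives
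\[
\|P_HZ[\beta^\flat]\|_2^2=\sum_w\int\sum_{\gamma\in\Gamma}\beta^\flat(b_d)\overline{\beta^\flat(bw)}\,\Phi_w(a_Qu_A\gamma)\,dA,
\]
where
\[
\Phi_w(h)=\Phi(h)\sum_{\delta\ve_d=w}\int\mathsf t(\xi)\,\overline{\Phi(u_{H\xi}h\delta)}\,d\xi .
\]
Only vectors with $|w|\ll K^CH$ occur, and $\Phi_w\in\cC(H^C)$.

For $h\in\operatorname{supp}\Phi$, let $\Theta_w(h)$ be the sum, over $\delta$ with $\delta\ve_d=w$, of the measure of the set of $\xi$ with $|\xi|\le1$ and $u_{H\xi}h\delta\in\operatorname{supp}\Phi$. If $\Theta_w(h)\ne0$, then
\begin{equation}\label{slab}
\text{the bottom of }hw\text{ has norm at most }K,\qquad\tfrac12\le(hw)_d\le3 .
\end{equation}
Each $\xi$ admits $O(K^C)$ matrices $\delta$ in all, and the condition $|u_{H\xi}hw|\le K$ confines $\xi$ to a set of measure $O((K/H)^m)$. Therefore
\begin{equation}\label{Theta}
|\Phi_w|\ll K^C\Theta_w,\qquad\Theta_w\ll K^CH^{-m},\qquad\sum_w\Theta_w\ll K^C.
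\end{equation}

Write $w=(\tilde w,w_d)$ with $\tilde w\in\Z^{d-1}$. The terms with $\tilde w=0$ contribute $O(K^CR^6/H)$. For the others, \eqref{slab} and $h_{dd}\ge\frac12$ give $|w_d|\ll K|\tilde w|$.

Apply Proposition \ref{weights} to each $\Phi_w$. Remove the primitivity of $b$ by M\"obius inversion, so that $b$ runs over $l\Z^d$ with weight $\mu(l)$. By the last bound in \eqref{Theta}, the terms with $l>H$ contribute $O(K^CR^6/H)$.

For $l\le H$, put $f=l\gcd(\tilde w)$. As $b$ runs over $l\Z^d$, the pair $(q,r)=(b_d,bw)$ runs over the lattice
\[
L_{l,w}=\{(q,r)\in\Z^2:l\mid q,\ r\equiv qw_d\ (\mathrm{mod}\ f)\},
\]
which has index $lf$. Let $V_w(y,y')$ be the density of the image of $\zeta(d)\Phi_w\,dh$ under $h\mapsto(h_{dd},(hw)_d)$. Replacing the sum over each fibre of $b\mapsto(q,r)$ by an integral, we arrive at
\begin{equation}\label{bilinear}
\|P_HZ[\beta^\flat]\|_2^2\le\sum_{l\le H}\ \sum_{w:\,\tilde w\ne0}|S(l,w)|+O\big(K^CR^6/H+H^CQ^{-c}\big),
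\end{equation}
where
\[
S(l,w)=\frac f{l^{d-1}Q^2}\sum_{(q,r)\in L_{l,w}}\beta^\flat(q)\overline{\beta^\flat(r)}\,V_w\Big(\frac qQ,\frac rQ\Big).
\]

\medskip
\noindent\textbf{Step III. Size and smoothness of the kernel.}
The function $V_w$ is supported in $[\frac12,3]^2$. We claim that
\begin{equation}\label{kernel}
|V_w|\ll\frac{K^C}{H^m|\tilde w|^n},\qquad\Big|\frac{\partial V_w}{\partial y'}\Big|\ll\frac{K^C}{H^m|\tilde w|^n}\cdot\frac H{|\tilde w|}.
\end{equation}
By \eqref{slab}, each of the first $n-1$ rows of $z$ lies in a slab of width $O(K/|\tilde w|)$. Passing from the last row to $(y,y')$ contributes a further factor $O(K^C/|\tilde w|)$. With \eqref{Theta} this proves the first bound.

For the second, let $\mathbf v$ be the row vector $(\tilde w,0)/(\tilde w\cdot\tilde w)$, and put $n_t=I+t\ve_d\mathbf v$. The map $h\mapsto hn_t$ preserves $dh$ and sends $(y,y')$ to $(y,y'+ty)$. So it suffices to show that the derivative of $\Phi_w(hn_t)$ at $t=0$ is $O(K^C\Theta_w(h)H/|\tilde w|)$. The derivative of the factor $\Phi(hn_t)$ is harmless, as $|\tilde w|\ll K^CH$. For the other factor, write
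\[
u_{H\xi}hn_t\delta=(I+tX)\,u_{H\xi}h\delta,\qquad X=(u_{H\xi}h\ve_d)(\mathbf vh^{-1}u_{-H\xi}).
\]
All blocks of $X$ are $O(K^CH/|\tilde w|)$, except the upper right block $X_{12}$. That block and its gradient in $\xi$ are $O(K^CH^2/|\tilde w|)$. However, differentiating $\Phi(u_{H\xi}h\delta)$ along $X_{12}$ is the same as applying $H^{-1}X_{12}\cdot\nabla_\xi$. Since $\mathsf t$ is Lipschitz and compactly supported, we may integrate by parts in $\xi$. This replaces the derivative by the factor $-H^{-1}\operatorname{div}(\mathsf tX_{12})$, which is $O(K^CH/|\tilde w|)$. The claim follows.

\medskip
\noindent\textbf{Step IV. Estimating the bilinear form.}
As $w$ is primitive, fixing either coordinate of a point of $L_{l,w}$ determines the other modulo $f$. By the Cauchy--Schwarz inequality, if $q$ and $r$ are restricted to intervals of length $O(Q)$, then for any $\beta_1,\beta_2$
\begin{equation}\label{schur}
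\frac f{Q^2}\sum_{(q,r)\in L_{l,w}}|\beta_1(q)\beta_2(r)|\ll\|\beta_1\|\,\|\beta_2\|.
\end{equation}

Fix an even real Schwartz function $\mathsf k$ such that $\hat{\mathsf k}$ is supported in $[-1,1]$ and $|\hat{\mathsf k}|\le\hat{\mathsf k}(0)=1$. Put $k_f(s)=(fR/Q)\,\mathsf k(Rs/Q)$ for $s\in f\Z$, and $k_f(s)=0$ for other integers $s$. Poisson summation gives
\[
\hat k_f(\theta)=\sum_{a\in\Z}\hat{\mathsf k}\Big(\frac QR\Big(\theta-\frac af\Big)\Big).
\]
In particular $\sum_sk_f(s)=1$, and we also have $\sum_s|s\,k_f(s)|\ll Q/R$.

The lattice $L_{l,w}$ is invariant under $r\mapsto r+f$. Hence replacing $\beta^\flat(r)$ by $(\beta^\flat*k_f)(r)$ in $S(l,w)$ amounts to convolving the kernel with $k_f$ in the variable $r$. It follows from \eqref{kernel} and \eqref{schur} that
\[
|S(l,w)|\ll\frac{K^C}{l\,H^m|\tilde w|^n}\min\Big\{1,\ \|\beta^\flat*k_f\|+\frac H{R|\tilde w|}\Big\}.
\]
After summation over $w_d$, the vector $\tilde w$ carries the weight $\pi(\tilde w)=H^{-m}|\tilde w|^{1-n}$. For every integer $g\ge1$ and every $Y>0$,
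\begin{equation}\label{pi}
\sum_{0<|\tilde w|\le Y,\ g\mid\tilde w}\pi(\tilde w)\ll\frac1g\Big(\frac YH\Big)^m.
\end{equation}
Separating the range $|\tilde w|\le HR^{-1/2}$, we see that the term $H/(R|\tilde w|)$ contributes $O(K^CR^{-1/2}\log H)$ to \eqref{bilinear}.

Let $\mathcal E(N)$ be the integral of $Q^{-1}|\widehat{\beta^\flat}|^2$ over the arcs of radius $R/Q$ about the reduced fractions with denominator $N$. By construction, $\mathcal E(N)=0$ for $N\le R$. All our moduli satisfy $f\le H^C$, and the arcs with $N\le H^C$ are disjoint if $c_1$ is small. Parseval's identity therefore gives
\[
\sum_{N\le H^C}\mathcal E(N)\ll1,\qquad\|\beta^\flat*k_f\|^2\le\sum_{N\mid f}\mathcal E(N).
\]
If $N\mid f$, then $N/\gcd(N,l)$ divides $\tilde w$. So by \eqref{pi} and the divisor bound,
\[
\sum_{l\le H}\sum_{\tilde w}\frac{\pi(\tilde w)}l\|\beta^\flat*k_f\|^2
\ll K^C\sum_{R<N\le H^C}\mathcal E(N)\sum_{l\le H}\frac{\gcd(N,l)}{Nl}
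\ll K^CR^{-1/2}\log H.
\]
The weights $\pi(\tilde w)/l$ have total mass $O(K^C\log H)$. One more application of the Cauchy--Schwarz inequality gives
\begin{equation}\label{minor}
\|P_HZ[\beta^\flat]\|_2^2\ll K^C\big(R^{-1/4}\log H+R^6/H\big)+H^CQ^{-c}.
\end{equation}
Combine \eqref{major} and \eqref{minor}. Choose $R$ to be a sufficiently small power of $H$, and then choose $c_1$ sufficiently small.
\end{proof}

Let $Z,Z'$ be functions bounded by $1$, and let $P_H$ be formed at scale $Q'$. Moving the averaging from $Z'$ to $Z$ gives
\begin{equation}\label{transfer}
|\Cov(Z,Z')|\ll\sup_{|\xi|\le HQ'^{-d/m}}\|Z(\cdot+\xi)-Z\|_1+\Big\|P_HZ'-\int Z'\Big\|_1 .
\end{equation}
The function \eqref{Zbeta} is $O(K^C)$ and has Lipschitz constant $O(K^CQ^{d/m})$. The choice $H=(Q'/Q)^{c_1}$ now yields the following.

\begin{cor}\label{decay}
If $\phi,\phi'\in\cC_1(K)$, $\cS\subset[Q,2Q)$, $\cS'\subset[Q',2Q')$ and $Q\le Q'$, then
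\[
|\Cov(Z_\cS^\phi,Z_{\cS'}^{\phi'})|\ll K^C(Q/Q')^c.
\]
\end{cor}

\subsection{Construction of the targets}\label{targets}
As in \cite{KSY22,SY26}, we pass to a part of the target that has comparable measure and no quick returns.

Let $\tau=1/(4d^2)$ and $\epsilon=2^{-j}$, where $j\ge j_0$ and $j_0$ is large. For each skew-symmetric integer matrix $(t_{ik})$ with $|t_{ik}|\le\tau j/4$, put
\[
r_{ik}=\epsilon^{1/2-\tau(k-i)}\,2^{t_{ik}}\qquad(i\ne k).
\]
Then
\begin{equation}\label{radii}
r_{ik}r_{ki}=\epsilon,\qquad\epsilon^{1/2+\tau d}\le r_{ik}\le\epsilon^{1/2-\tau d}\le\epsilon^{3/8},\qquad r_{ik}\ge\epsilon^{-\tau/2}r_{il}\quad(k>l).
\end{equation}
The corresponding \emph{box} consists of those $h\in\GG_1$ with
\[
r_{ik}<\operatorname{sgn}(k-i)\,h_{ik}<2r_{ik}\quad(i\ne k),\qquad1<h_{ii}<1+\epsilon\quad(1<i<d).
\]
The entry $h_{11}$ is determined by $\det h=1$. By \eqref{radii}, each non-identity permutation contributes $O(\epsilon)$ to the determinant. Hence $h_{11}=1+O(\epsilon)$ and $|h-I|\le\epsilon^{1/3}$.

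There are $\asymp j^\lambda$ boxes. They are disjoint, and each has $dh_1$-measure $\asymp\epsilon^{\lambda+d-2}=\epsilon^\kappa$. Summing one bump function for each box, we obtain $\phi_j\in\cC_1(2^{Cj})$, supported in their union, with
\[
0\le\phi_j\le1,\qquad I(\phi_j)\asymp2^{-\kappa j}j^\lambda .
\]

\begin{lem}\label{hit}
If $Z_q^{\phi_j}(A)>0$, then $q$ is a best denominator of $A$ and $q^n\rho_A(q)^m>1-C_12^{-j}$, where $C_1$ depends only on $m$ and $n$.
\end{lem}

\begin{proof}
Let $h=a_qu_A\gamma$ lie in a box. We show that for each non-zero $v\in\Z^d$ there is an $i$ with $|(hv)_i|\ge\min\{1,h_{ii}\}$.

This is clear if $|v|\ge2$, or if $v$ has only one non-zero entry. Otherwise, let $i<k$ be the two largest indices at which $v$ is non-zero. By \eqref{radii}, the off-diagonal part of $(hv)_i$ has the sign of $h_{ik}v_k$, and that of $(hv)_k$ has the sign of $h_{ki}v_i$. Since $h_{ik}h_{ki}<0$, in one of these two rows the off-diagonal part has the same sign as the diagonal term. This proves the claim.

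Now $h_{ii}\ge1$ for $i>1$. So a non-zero vector of $h\Z^d$ whose bottom has norm less than $1$ has top of norm at least $1-O(\epsilon)$. This is the stated inequality. The vector $h\ve_d$ has bottom of norm $1$ and top of norm at most $\frac12$, so $q$ is a best denominator.
\end{proof}

Suppose that $a_qu_A\gamma$ and $a_{q'}u_A\gamma'$ both lie in boxes, possibly for different $j$, and that $4^{-d}\le q'/q\le4^d$. Then the integer matrix $\gamma^{-1}\gamma'$ is close to $a_{q/q'}$. For large $j_0$ it must be the identity, so $\gamma=\gamma'$ and $q=q'$. In particular,
\begin{equation}\label{bounded}
Z_q^{\phi_j}\le X_q,\qquad\text{and}\qquad Z_\cS^{\phi_j}\le1\quad\text{for }\cS\subset[Q,2Q).
\end{equation}

\subsection{Correlations at nearby scales}\label{near}
In the next lemma $Q'$ may be larger or smaller than $Q$. We shall need both cases.

\begin{lem}\label{short}
Let $\cS\subset[Q,2Q)$ and $\cS'\subset[Q',2Q')$ be disjoint, let $j,j'\ge j_0$, and put $\Delta=\max\{Q/Q',Q'/Q\}$. Then
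\[
\int Z_\cS^{\phi_j}Z_{\cS'}^{\phi_{j'}}\ll2^{-j'/3}I(\phi_j)\sigma(\cS)+(2^{j+j'}\Delta)^CQ^{-c}.
\]
\end{lem}

\begin{proof}
Put $\epsilon=2^{-j}$, $\varrho=\epsilon^{1/2+\tau d}$, $\delta=2^{-j'/3}$ and $S=Q'/Q$. We may assume that the integrand is non-zero somewhere. Then there are $h=a_qu_A\gamma$ in a box and $s=q'/q\notin[4^{-d},4^d]$ such that $a_sh\Z^d$ has no non-zero vector of norm less than $\frac12$. If $s>1$, the vector $a_sh\ve_d$ shows that $s^{n/m}\gg\epsilon^{\tau d-1/2}$. If $s<1$, the vector $a_sh\ve_1$ shows that $s^{-1}\gg\epsilon^{\tau d-1/2}$. In both cases
\begin{equation}\label{gap}
\Delta^{d/m}\gg\epsilon^{(\tau d-1/2)d/(d-1)}\ge1/\varrho .
\end{equation}

Let $\chi$ be a smoothing, at scale $\delta$, of the set of lattices $a_yh'\Z^d$ with $\frac12\le y\le2$ and $|h'-I|\le\delta$. We arrange that $0\le\chi\le1$ and that $\chi=1$ on this set. By \eqref{bounded}, the integrand is at most $Z_\cS^\phi$, where $\phi(h)=\phi_j(h)\chi(a_Sh\Z^d)$. In view of Corollary \ref{mean}, it suffices to show that each box contributes $O(\delta\epsilon^\kappa)$ to $I(\phi)$.

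Thicken the box by $a_y^{-1}$ for $1\le y\le1+\epsilon$. Our task is then to prove that
\begin{equation}\label{goal}
\vol\{h\in\mathcal B:a_Sh\Z^d\in\mathcal V\}\ll\delta\epsilon^{\kappa+1},
\end{equation}
where
\begin{align*}
\mathcal B&=\{h\in\GG:|h_{ik}|\le Cr_{ik}\ (i\ne k),\ |h_{ii}-1|\le C\epsilon\},\\
\mathcal V&=\{a_yh'\Z^d:\tfrac14\le y\le4,\ |h'-I|\le C\delta\}.
\end{align*}

For any lattice $\Lambda$, the set $\{\xi:|\xi|\le1,\ u_\xi\Lambda\in\mathcal V\}$ has measure $O(\delta)$. Indeed, if it is non-empty, then $\Lambda$ lies in a fixed compact set and has $O(1)$ bases $h_0$ of bounded norm. For each of these, the upper right block of $u_\xi h_0=a_yh'$ is $O(\delta)$ and the lower right block has bounded inverse. This confines $\xi$ to a ball of radius $O(\delta)$. Consequently, the condition $u_\xi\Lambda\in\mathcal V$ holds on a proportion $O(\delta)$ of any cube of side $\gg1$. The same is true with $u^-_\eta$ in place of $u_\xi$.

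Suppose $S>1$. By \eqref{radii}, the sets $u_{-\xi}\mathcal B$ with $|\xi|\le\varrho$ lie in a set $\mathcal B'$ of the same form as $\mathcal B$ with a larger constant, and $\vol(\mathcal B')\ll\epsilon^{\kappa+1}$. By invariance of Haar measure, the left side of \eqref{goal} is at most
\[
\int_{\mathcal B'}\frac1{(2\varrho)^{mn}}\int_{|\xi|\le\varrho}\mathbf 1_{\mathcal V}\big(u_{S^{d/m}\xi}\,a_Sh\Z^d\big)\,d\xi\,dh .
\]
By \eqref{gap} the inner average is $O(\delta)$, which gives \eqref{goal}. For $S<1$, use $u^-_\eta$ and the relation $a_Su^-_\eta a_S^{-1}=u^-_{S^{-d/m}\eta}$ in the same way.
\end{proof}

\subsection{Conclusion}
Suppose that \eqref{series} diverges. When $\Psi(q)<\infty$, let $j(q)$ be the least $j\ge j_0$ with $2^j\ge C_1\Psi(q)$. For $\nu=(k,j)$ put
\[
\cS_\nu=\{q\in[2^k,2^{k+1}):j(q)=j\},\qquad Z_\nu=Z^{\phi_j}_{\cS_\nu},\qquad M_\nu=I(\phi_j)\,\sigma(\cS_\nu).
\]
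Then $\sum_\nu M_\nu=\infty$ and $M_\nu\ll2^{-j}j^\lambda$. By Lemma \ref{hit} and \eqref{bounded}, it is enough to prove that $\sum_\nu Z_\nu=\infty$ almost everywhere.

Discard the indices with $2^j>k^3$, then those with $M_\nu<k^{-2}$, and finally those with $k$ below a large constant. Each step removes a finite amount from $\sum M_\nu$. For the remaining indices, Corollary \ref{mean} gives $\int Z_\nu\asymp M_\nu$.

Let $\nu=(k,j)$ and $\nu'=(k',j')$ be distinct remaining indices, and let $C_2$ be a large constant.

\medskip
\noindent\textbf{Case I.} Suppose that $|k-k'|\ge C_2(j+j')$. Take the geometric mean of \eqref{crude} and Corollary \ref{decay}, with weights $\frac23$ and $\frac13$. Since $\sigma(\cS_\nu)\ll2^{\kappa j}M_\nu$, we get
\[
|\Cov(Z_\nu,Z_{\nu'})|\ll2^{C(j+j')}\,2^{-c|k-k'|}\sqrt{M_\nu M_{\nu'}}.
\]
We choose $C_2$ so that half of the decay in $|k-k'|$ absorbs the factor $2^{C(j+j')}$.

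\medskip
\noindent\textbf{Case II.} Suppose that $|k-k'|<C_2(j+j')$. Then $|k-k'|\ll\log k$, and the error term in Lemma \ref{short} is $O(k^C2^{-ck})$. This is negligible, because $2^{-j'/3}M_\nu\gg k^{-3}$. Apply the lemma in both orders and take the geometric mean:
\[
\int Z_\nu Z_{\nu'}\ll2^{-(j+j')/6}\sqrt{M_\nu M_{\nu'}}.
\]
The product $M_\nu M_{\nu'}$ satisfies the same bound.

\medskip
In both cases we have shown that
\[
|\Cov(Z_\nu,Z_{\nu'})|\ll2^{-c(j+j'+|k-k'|)}(M_\nu+M_{\nu'}).
\]
Also $\int Z_\nu^2\ll M_\nu$ by \eqref{bounded}. Hence the variance of $\sum_{k\le k_1}Z_\nu$ is bounded by a constant multiple of its mean, and the mean tends to infinity with $k_1$. By Chebyshev's inequality, $\sum_\nu Z_\nu=\infty$ almost everywhere. This completes the proof of Theorem \ref{main}.

\section{Final remarks: counting and Hausdorff measure}

\subsection{Proof of Theorem \ref{count}}
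We first approximate $X_q$ by smooth counting functions. Call a vector $v$ of a unimodular lattice \emph{minimal} if its bottom has norm $v_d=1$, and $0,\pm v$ are the only lattice points whose top and bottom are no longer than those of $v$. Such a $v$ is unique and primitive, and $|v|=1$ by Minkowski's theorem.

Let $X_q^*(A)$ indicate that $a_qu_A\Z^d$ has a minimal vector. For almost every $A$, each best denominator is realised by a single pair $\pm(\bp,\bq)$. The event that $|\bq|=q$ is attained at two coordinates has measure $O(q^{-2})$. Outside that event, $X_q(A)$ is the sum of $X_q^*$ over the $n$ cyclic permutations of the columns of $A$.

Let $0<\delta<\frac12$. The event that the top of the minimal vector has norm less than $\delta$ has measure $O(\delta/q)$. Otherwise the lattice has no non-zero vector shorter than $\delta$, and Lemma \ref{basis} applies. Take a smooth majorant on $\GG_1$ of the set of bases given by that lemma, and normalise it smoothly by its sum over the stabiliser of $\ve_d$ in $\Gamma$. This yields $0\le\phi_0\in\cC_1(\delta^{-C})$ with
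\[
\sum_{\gamma\ve_d=\ve_d}\phi_0(h\gamma)\le1,
\]
with equality whenever $h\Z^d$ and $h\ve_d$ satisfy the hypotheses of Lemma \ref{basis}.

Let $\Omega\subset\GG_1$ be the set of $h$ for which $h\ve_d$ is minimal. Near $\operatorname{supp}\phi_0$, the boundary of $\Omega$ lies in $O(\delta^{-C})$ proper hyperplane sections of $\GG_1$. Its $t$-neighbourhood therefore has measure $O(\delta^{-C}t)$. By smoothing, we find $\phi^\pm\in\cC_1(\delta^{-C})$ with
\[
0\le\phi^-\le\phi_0\mathbf 1_\Omega\le\phi^+,\qquad I(\phi^+-\phi^-)\ll\delta .
\]
For $\cS\subset[Q,2Q)$, Corollary \ref{mean} gives
\begin{equation}\label{approx}
\Big\|\sum_{q\in\cS}X_q^*-Z_\cS^{\phi^-}\Big\|_1\ll\delta+\delta^{-C}Q^{-c}.
\end{equation}
Take $\cS$ to be the whole interval, let $Q\to\infty$, and compare different values of $\delta$. This shows that $I(\phi^-)=I_0+O(\delta)$ for a constant $I_0$, which is positive by \eqref{bounded}. Put $C_{m,n}=nI_0$.

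Now let $\cS\subset\N$ be arbitrary. Put $\cS_k=\cS\cap[2^k,2^{k+1})$ and $Y_k=\sum_{q\in\cS_k}X_q$, so that $Y_k\ll1$ by Lemma \ref{best}(i). Taking $\delta$ in \eqref{approx} to be a small power of $2^{-k}$ gives
\[
\int Y_k=C_{m,n}\,\sigma(\cS_k)+O(2^{-ck}).
\]

We claim that $|\Cov(Y_k,Y_{k'})|\ll2^{-c(k'-k)}$ for $k<k'$. Let $c_2$ be a small constant. If $k\ge c_2k'$, apply \eqref{approx} to both functions, with $\delta$ a small power of $2^{k-k'}$, and argue as for Corollary \ref{decay}. Here we use that $P_H$ commutes with permutations of the columns. If $k<c_2k'$, apply \eqref{approx} only to $Y_{k'}$. The function $Y_k$ is constant on the cells cut out of the unit cube by $O(2^{Ck})$ hyperplanes, so $\|Y_k(\cdot+\xi)-Y_k\|_1\ll2^{Ck}|\xi|$. The claim then follows from \eqref{transfer} and Theorem \ref{local}.

Combining the claim with \eqref{crude}, and using Lemma \ref{best} when $k=k'$, we obtain
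\[
|\Cov(Y_k,Y_{k'})|\ll2^{-c|k-k'|}\sqrt{\sigma(\cS_k)\sigma(\cS_{k'})}.
\]
Therefore, for all $k_1<k_2$,
\[
\int\Big(\sum_{k_1<k\le k_2}\big(Y_k-C_{m,n}\sigma(\cS_k)\big)\Big)^2\ll\sum_{k_1<k\le k_2}\big(\sigma(\cS_k)+2^{-ck}\big).
\]
The standard quantitative Borel--Cantelli lemma \cite[Lemma 1.5]{Ha98} turns such an estimate into an almost everywhere asymptotic formula, with error $O(\sigma_N^{1/2+\varepsilon}+1)$, when $N$ is a power of two. Lemma \ref{best}(i) extends it to all $N$. \qed

\subsection{Hausdorff measure}
For $m=n=1$ and $0<s<1$, the analogue of Corollary \ref{one} for the Hausdorff measure $\mathcal H^s$ already follows from known results. Namely, $\mathcal H^s(G(\Psi))$ is zero or infinite according as
\[
\sum_q\varphi(q)\big(q^2\Psi(q)\big)^{-s}
\]
converges or diverges. For divergence, use the inclusion $\mathcal K^*(3\Psi)\subset G(\Psi)$, Theorem \ref{KM} and the mass transference principle \cite{BV06}. For convergence, cover as in \cite{HKWW18} by intervals of radius $1/(q_kq_{k-1}\Psi(q_k))$, and use $\sum_{q'\le q,\ \gcd(q',q)=1}(q/q')^s\ll_s\varphi(q)$. Corollary \ref{one} shows why this route is closed at $s=1$: the set $\mathcal K^*(3\Psi)$ may be null while $G(\Psi)$ is conull. We have not treated Hausdorff measures for $d\ge3$, nor approximation with weights.

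\end{document}
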